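\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Group connectivity in small and large groups:\\ a short proof and a quadratic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence of a nowhere-zero flow is preserved when the Abelian group is replaced by a larger one, but group connectivity is not. Let $g(k)$ be the smallest number such that a graph which is $\Gamma$-connected for one Abelian group $\Gamma$ of order $k$ is $\Gamma'$-connected for all Abelian groups $\Gamma'$ of order at least $g(k)$. Define $h(k)$ in the same way for group coloring. Langhede and Thomassen proved that $g(k)\leq 8k^3+1$ and $h(k)<(2+o(1))k\ln k$, and that both functions exceed $(2-o(1))k$ for infinitely many $k$. We give a short, self-contained proof of these four bounds. It improves the first to
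\begin{align*}
g(k)\leq 6(k-1)^2+1,
\end{align*}
and it shows that $g(p)$ and $h(p)$ are at least $2p-3$ for every odd prime $p$.
\end{abstract}

\section{Introduction}

Tutte \cite{t54} showed that a graph with a nowhere-zero flow in some Abelian group of order $k$ has one in every Abelian group of order at least $k$. By Seymour's 6-flow theorem \cite{s}, order 6 suffices for all 2-edge-connected graphs.

Group connectivity and its dual, group coloring, are due to Jaeger, Linial, Payan, and Tarsi \cite{jlpt}. They extended Seymour's theorem to group connectivity of 3-edge-connected graphs, and they noticed that Tutte's theorem has no such extension. Langhede and Thomassen \cite{lt} then introduced the functions $g,h$ of the Abstract and proved that
\begin{align}
(2-o(1))k<g(k)\leq 8k^3+1
\quad\text{and}\quad
(2-o(1))k<h(k)<(2+o(1))k\ln k, \label{eq:lt}
\end{align}
with the lower bounds valid for infinitely many $k$. We prove the following, which implies all of \eqref{eq:lt}.

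\begin{theorem}\label{thm:main}
For every $k\geq 2$,
\begin{align}
g(k)\leq 6(k-1)^2+1 \quad\text{and}\quad h(k)\leq 2k\ln k+1.
\end{align}
For every odd prime $p$,
\begin{align}
g(p)\geq 2p-3 \quad\text{and}\quad h(p)\geq 2p-3.
\end{align}
\end{theorem}

The difficult part of \eqref{eq:lt} is the upper bound on $g$. The proof in \cite{lt} rebuilds the graph along its 2-edge-cuts, reduces to cubic graphs, and quotes two theorems from \cite{jlpt}: a decomposition theorem for cubic graphs, and the group connectivity theorem derived from it. A flow is then built along the decomposition and corrected repeatedly on Eulerian subgraphs.

We keep the plan, common to \cite{jlpt} and \cite{lt}, of first choosing safe flow values on a spanning tree and then correcting the other edges. Each step becomes shorter. The 2-edge-cuts are removed by one contraction. The tree and its flow values come from a direct induction on 3-edge-connected graphs, so neither cubic graphs nor the two theorems from \cite{jlpt} are needed. The correction is made in a single step, and the set of values it uses has linear rather than quadratic size. This last point accounts for the better bound. The lower bounds use the graphs of \cite{lt} with a different group, which makes the Prime Number Theorem unnecessary. The upper bound on $h$ is a known counting argument, included for completeness. No result from the literature is used without proof.

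\section{Group connectivity}

Graphs are finite and may have loops and multiple edges. Groups are Abelian and have at least two elements. An \emph{edge-cut} is the set of edges between $X$ and $V(G)\setminus X$, where $X$ is a non-empty proper subset of $V(G)$. A graph is \emph{$\ell$-edge-connected} if it has no edge-cut with fewer than $\ell$ edges; this includes the graphs with one vertex. If $S\subseteq E(G)$, then $G/S$ is obtained by contracting the edges of $S$ and keeping all other edges, possibly as loops. Every edge-cut of $G/S$ is an edge-cut of $G$.

Each graph has a fixed orientation. The \emph{boundary} of a function $f:E(G)\to\Gamma$ assigns to each vertex its outflow minus its inflow, and $f$ is a \emph{flow} if its boundary is zero. We may reverse an edge at any time, provided we negate all values attached to it.

\begin{definition}[\cite{jlpt}]
A graph $G$ is \emph{$\Gamma$-connected} if every function $V(G)\to\Gamma$ with sum zero is the boundary of a nowhere-zero function $E(G)\to\Gamma$.
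\end{definition}

Such a graph is connected. In a connected graph, the functions with sum zero are exactly the boundaries of the functions $\varphi:E(G)\to\Gamma$. Moreover, $\varphi-f$ has the same boundary as $\varphi$ exactly when $f$ is a flow. This gives the form of the definition that we use, also from \cite{jlpt}: \emph{$G$ is $\Gamma$-connected if and only if it is connected and, whenever one value $\varphi(e)\in\Gamma$ is forbidden on each edge $e$, some flow avoids all the forbidden values.}

We need two standard facts about flows. The second is due to Tutte \cite{t54}.

\begin{lemma}\label{lem:extend}
Every flow in $G/S$ extends to a flow in $G$. In particular, the values of a flow outside a spanning tree can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
Restore the edges of $S$ one at a time. Give a loop the value $0$. Give any other edge the value that balances one of its ends; the other end is then balanced too. If $S$ is a spanning tree, then $G/S$ has one vertex, so every function on its edges is a flow.
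\end{proof}

\begin{lemma}\label{lem:tutte}
Let $n\geq 1$. Every integer flow is congruent modulo $n$ to an integer flow $x$ with $|x(e)|<n$ for all edges $e$.
\end{lemma}

\begin{proof}
Among the congruent flows, choose $x$ to minimize $\sum_e\max\{|x(e)|,n-1\}$, and reverse edges so that $x\geq 0$. An edge $e$ with $x(e)\geq n$ would lie in a directed cycle on which $x$ is positive. Subtracting $n$ along this cycle would decrease the term of $e$ and increase no term.
\end{proof}

\section{A lower bound for $g$}

Let $p$ be an odd prime. We say that a group $\Gamma$ has property $(*)$ if, for all sets $S_1,\ldots,S_p\subseteq\Gamma$ of size at most $p-2$, there are elements $x_i\in\Gamma\setminus S_i$ with $x_1+\cdots+x_p=0$.

\begin{lemma}\label{lem:star}
$\Z_p$ has property $(*)$, and $\Z_{2p-4}$ does not.
\end{lemma}

\begin{proof}
A non-empty proper subset of $\Z_p$ is not invariant under any non-zero translation. So it grows when we add to it a set with at least two elements. Hence the sum of the $p$ sets $\Z_p\setminus S_i$ is all of $\Z_p$.

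In $\Z_{2p-4}$, let each $S_i$ consist of the $p-2$ even residues. A sum of $p$ odd residues is odd, and therefore non-zero.
\end{proof}

As in \cite{lt}, join two vertices by $p$ internally disjoint paths of length $p-2$, all directed the same way. A flow is constant on each path, and the only further condition is that the $p$ constants sum to zero. So this graph is $\Gamma$-connected if and only if $\Gamma$ has property $(*)$. Lemma~\ref{lem:star} gives $g(p)\geq 2p-3$.

\section{The cyclicity of a graph}

\begin{definition}[\cite{lt}]
Two edges of a 2-edge-connected graph $G$ are \emph{cycle-equivalent} if they are equal or form an edge-cut. The \emph{cyclicity} $q(G)$ is the maximum size of an equivalence class. (We put $q(G)=1$ if there are no edges.)
\end{definition}

The relation is transitive because a non-empty symmetric difference of two edge-cuts is an edge-cut. The net flow across an edge-cut is zero. Hence, if we fix one edge in each class and direct the others suitably, then \emph{every flow, in every group, is constant on each class.} We always use such an orientation. The following observation appears in \cite{lt}.

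\begin{proposition}\label{prop:q}
If $G$ is $\Gamma$-connected and $|\Gamma|=k$, then $G$ is 2-edge-connected and $q(G)\leq k-1$.
\end{proposition}

\begin{proof}
On a bridge we could forbid $0$, and on a class with at least $k$ edges we could forbid every element of $\Gamma$. In either case no flow would avoid the forbidden values.
\end{proof}

It therefore suffices to show that a 2-edge-connected graph $G$ is $\Gamma'$-connected whenever $|\Gamma'|>6q(G)^2$. We do this in the next two sections.

\section{Flows in 3-edge-connected graphs with lists of forbidden values}

We first outline the argument. Suppose each edge has at most $t$ forbidden values. We find a set $A$ of at most $3t$ group elements such that the edges outside any spanning tree can be corrected by adding a flow with values in $A$. On the tree we then need values that remain allowed when any element of $A$ is added. This excludes at most $3t^2$ values on each edge, and we show that on a suitable tree we can afford to exclude anything less than half of the group.

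We begin with the tree. The next lemma is a version, for arbitrary degrees, of the lemma on peripheral paths in cubic graphs by DeVos, Langhede, Mohar, and \v{S}\'amal \cite{dlms}. Maximizing a component is the classical way of finding non-separating cycles, see \cite{t63,tt}.

\begin{lemma}\label{lem:cycle}
Let $r$ be a vertex of a 3-edge-connected graph $G$, and let $H$ be a component of $G-r$. Then some cycle $C$ passes through $r$ and $H$ and leaves $H-E(C)$ connected.
\end{lemma}

\begin{proof}
There are cycles through $r$ and $H$, since at least two edges join $r$ to $H$. Choose such a cycle $C$ and a component $K$ of $H-E(C)$ so that $K$ has as many vertices as possible. Suppose that $H-V(K)$ is non-empty, and let $D$ be one of its components. At least three edges leave $D$, and each of them goes to $K$ or to $r$. At least one goes to $K$, and all those that go to $K$ belong to $C$.

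Walk along $C$ from $r$, once in each direction, and stop on reaching $D$. This gives two paths from $r$ to $D$, each containing exactly one edge leaving $D$. We may assume that some edge $e$ between $D$ and $K$ is on neither path. For otherwise one of the paths ends with such an edge $e$, and a third edge leaving $D$ must go to $r$; we then replace that path by this third edge.

Join the ends of the two paths by a path in $D$. The resulting cycle passes through $r$ and $H$ and uses neither $e$ nor any edge of $K$. As $K+e$ is connected and larger than $K$, this contradicts the choice of $C$ and $K$.
\end{proof}

Lemma~\ref{lem:tree} below takes the place of the decomposition of cubic graphs due to Seymour \cite{s} and Jaeger et al.\ \cite{jlpt}. A similar statement about lists on a spanning tree is used by Esperet et al.\ \cite{e}. The form of the induction, in which a cycle is contracted into a root, follows the proof of the 6-flow theorem by DeVos and Nurse \cite{dn}.

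\begin{lemma}\label{lem:tree}
Let $G$ be 3-edge-connected. For each edge $e$, let $L_e\subseteq\Gamma$ be a finite set with $2|L_e|<|\Gamma|$. Then there are a flow $f$ and a spanning tree $T$ such that $f(e)\notin L_e$ for every edge $e$ of $T$.
\end{lemma}

\begin{proof}
Given a flow $f$, call an edge $e$ \emph{bad} if $f(e)\in L_e$, and \emph{good} otherwise. We prove by induction on $|V(G)|$ that, for every vertex $r$, there is a flow such that
\begin{itemize}
\item[(i)] all edges incident with $r$ are good, and
\item[(ii)] the ends of each bad edge are joined by a path of good edges in $G-r$.
\end{itemize}
By (ii), the good edges then contain a spanning tree.

If $r$ is the only vertex, then all edges are loops and can be made good. Otherwise let $H$ and $C$ be as in Lemma~\ref{lem:cycle}. Apply the induction hypothesis to $G/E(C)$, with the contracted vertex in the role of $r$, and extend the flow to $G$ by Lemma~\ref{lem:extend}. Now every bad edge outside $C$ has its ends joined by a good path in $G-V(C)$. In particular, no such edge meets $C$.

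Send an additional value $\gamma$ around $C$. Each of the two edges of $C$ at $r$ is bad for fewer than half of the choices of $\gamma$, so we can make both good. Then (i) holds, and (ii) holds for the bad edges outside $C$. A bad edge of $C$ lies in $H$, so its ends are joined by a path in $H-E(C)$. Each bad edge of this path can be bypassed by a good path in $G-V(C)$. This proves (ii).
\end{proof}

We turn to the correction.

\begin{lemma}\label{lem:small}
Let $t\geq1$ be an integer, and let $|\Gamma|>2t$. There is a set $A\subseteq\Gamma$ with $|A|\leq 3t$ that has the following property. If $T$ is a spanning tree of a graph, and at most $t$ values are forbidden on each edge outside $T$, then some flow with all its values in $A$ avoids the forbidden values.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be a largest subgroup of order at most $2t$, and let $s$ be its order. Pick $a\in\Gamma\setminus\Gamma_0$, and let $n$ be the positive integer with $(n-1)s\leq t<ns$. Put
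\begin{align*}
A=\{ja+b \mid j\in\Z,\ |j|<n,\ b\in\Gamma_0\}.
\end{align*}
The subgroup generated by $\Gamma_0$ and $a$ has more than $2t\geq(2n-2)s$ elements. So $a$ has order at least $2n-1$ modulo $\Gamma_0$, and each element of $A$ determines its pair $(j,b)$. Thus $|A|=(2n-1)s$. This is at most $2t$ if $n=1$, and at most $3(n-1)s\leq 3t$ if $n\geq2$.

Call $(j\bmod n,\,b)$ the \emph{type} of the element $ja+b$ of $A$. There are $ns>t$ types. So for each edge $e$ outside $T$ we can choose a type $(j_e,b_e)$ such that no element of that type is forbidden on $e$. By Lemma~\ref{lem:extend}, there are an integer flow $x$ and a $\Gamma_0$-flow $y$ with $x(e)\equiv j_e \pmod n$ and $y(e)=b_e$ for all $e$ outside $T$. By Lemma~\ref{lem:tutte}, we may assume that $|x|<n$ on all edges. The flow $e\mapsto x(e)a+y(e)$ takes its values in $A$ and has the chosen type on each edge outside $T$.
\end{proof}

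\begin{theorem}\label{thm:3}
Let $G$ be 3-edge-connected, let $t\geq 1$ be an integer, and let $|\Gamma|>6t^2$. If each edge $e$ has a set $F_e\subseteq\Gamma$ of at most $t$ forbidden values, then some flow avoids all of them.
\end{theorem}

\begin{proof}
Take $A$ from Lemma~\ref{lem:small}, and put $L_e=\{\alpha-\beta\mid \alpha\in F_e,\ \beta\in A\}$. Then $2|L_e|\leq 6t^2<|\Gamma|$, so Lemma~\ref{lem:tree} gives a flow $f$ and a spanning tree $T$ with $f(e)\notin L_e$ on $T$. Lemma~\ref{lem:small}, applied to the sets $F_e-f(e)$, gives a flow $f'$ with values in $A$ such that $f(e)+f'(e)\notin F_e$ outside $T$. The same holds on $T$, because there $f(e)\notin L_e$. So $f+f'$ is the required flow.
\end{proof}

\section{Flows in 2-edge-connected graphs}

The next result was proved in \cite{lt} under the stronger assumption $|\Gamma|>8(t\,q(G))^3$.

\begin{corollary}\label{cor:2}
Let $G$ be 2-edge-connected, let $t\geq1$ be an integer, and let $|\Gamma|>6(t\,q(G))^2$. If at most $t$ values are forbidden on each edge, then some flow avoids all of them.
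\end{corollary}

\begin{proof}
Keep one edge from each cycle-equivalence class and contract all the other edges. An edge-cut of the resulting graph $G'$ is an edge-cut of $G$ in which no two edges are cycle-equivalent. Hence $G'$ is 3-edge-connected. On each edge of $G'$, forbid every value that is forbidden somewhere in its class. There are at most $t\,q(G)$ such values, so by Theorem~\ref{thm:3} some flow in $G'$ avoids them. Extend it to $G$ by Lemma~\ref{lem:extend}. The extension is constant on each class, and so it avoids all forbidden values.
\end{proof}

Now let $G$ be $\Gamma$-connected, where $|\Gamma|=k$. By Proposition~\ref{prop:q} and the case $t=1$ of Corollary~\ref{cor:2}, $G$ is $\Gamma'$-connected whenever $|\Gamma'|>6(k-1)^2$. Thus $g(k)$ exists and is at most $6(k-1)^2+1$.

\section{Group coloring}

\begin{definition}[\cite{jlpt}]
A graph $G$ is \emph{$\Gamma$-colorable} if, for every $\varphi:E(G)\to\Gamma$, there is a coloring $c:V(G)\to\Gamma$ with $c(v)-c(u)\neq\varphi(e)$ for each edge $e$ directed from $u$ to $v$.
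\end{definition}

For the lower bound, take a directed cycle of odd prime length $p$ and replace each edge by $p-2$ parallel edges. This is the planar dual of the graph in Section~3. The color differences around the cycle can be any $p$ elements with sum zero. So the graph is $\Gamma$-colorable if and only if $\Gamma$ has property $(*)$, and Lemma~\ref{lem:star} gives $h(p)\geq 2p-3$.

The upper bound is essentially due to Kr\'al', Pangr\'ac, and Voss \cite{kpv}. We use the count that is given for $k=3$ in \cite{lt}.

\begin{proposition}\label{prop:h}
If $G$ is $\Gamma$-colorable and $|\Gamma|=k$, then $G$ is $\Gamma'$-colorable whenever $|\Gamma'|>2k\ln k$.
\end{proposition}

\begin{proof}
Clearly $G$ has no loops. Consider a subgraph with $n\geq1$ vertices and $m$ edges. It is $\Gamma$-colorable, and each of its $k^n$ colorings works for exactly $(k-1)^m$ of the $k^m$ functions $\varphi$. Hence $k^n(k-1)^m\geq k^m$, which gives
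\begin{align*}
n\ln k\geq m\ln\frac{k}{k-1}\geq\frac{m}{k}.
\end{align*}
So every subgraph has a vertex of degree at most $2k\ln k$. We can therefore order $V(G)$ so that each vertex has at most $2k\ln k$ edges to earlier vertices. Each such edge excludes one color, so a greedy coloring with $\Gamma'$ succeeds.
\end{proof}

Thus $h(k)$ exists and is at most $2k\ln k+1$, which completes the proof of Theorem~\ref{thm:main}.

We do not know whether $g$ is bounded by a linear function. That would follow if $6t^2$ in Theorem~\ref{thm:3} could be replaced by a constant times $t$.

\end{document}
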